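\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\Input}[1]{\par\noindent\textbf{Input:} #1}
\newcommand{\Output}[1]{\par\noindent\textbf{Output:} #1}

\begin{document}

\title{Hereditary biclique-Helly graphs: a simple quadratic time recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is hereditary biclique-Helly when, in each of its induced subgraphs, the maximal bicliques satisfy the Helly property. Egu\'\i a and Soulignac proved that these graphs can be recognized in $O(n^2+\alpha m)$ time and $O(n+m)$ space, where $n$, $m$, and $\alpha$ are the order, size, and arboricity of the input. In this paper we give a short proof of their theorem, which also removes the term $\alpha m$. Sort the vertices by degree, let $p(v)$ be the first vertex after $v$ whose neighborhood contains that of $v$, and color each edge $uv$ with $\{p(u),p(v)\}$. We show that the graph is hereditary biclique-Helly exactly when it has no monochromatic cycle of length at most $6$. Two inclusion tests suffice to find $p(v)$ or to reject the graph, and the monochromatic cycles are detected by breadth-first search.

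\vspace*{3mm}\noindent\textbf{Keywords:} hereditary biclique-Helly graphs, recognition algorithms, domination, girth.
\end{abstract}

\section{Introduction}

Helly's theorem~\cite{Helly} implies that finitely many intervals of the real line share a point as soon as every two of them do. Abstracting from this case, a family of sets is said to have the Helly property if each of its nonempty pairwise intersecting subfamilies has a common element.

In graph theory, the property has been studied above all for cliques, starting with its role in the characterization of clique graphs~\cite{RS}. The graphs whose maximal cliques have the Helly property are called clique-Helly, and they can be recognized in polynomial time~\cite{Szwarcfiter}. Prisner~\cite{Prisner} described, by forbidden induced subgraphs, the graphs that remain clique-Helly after any deletion of vertices. Both classes admit $O(m^2)$ time recognition algorithms~\cite{LS}. We refer to~\cite{DPS} for a survey.

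Groshaus and Szwarcfiter carried these questions over to bicliques. They introduced the biclique-Helly graphs~\cite{GS07} and characterized the hereditary biclique-Helly graphs by six forbidden induced subgraphs~\cite{GS08}. This leads to an $O(n^3m^2)$ time recognition algorithm (see~\cite{DPS}). Egu\'\i a and Soulignac~\cite{ES} lowered the time to $O(n^2+\alpha m)$, using $O(n+m)$ space, and to our knowledge this has remained the best bound. Their algorithm has four stages, one for each cycle length from $3$ to $6$. It relies on the encoding of all the $4$-cycles due to Chiba and Nishizeki~\cite{CN}, and on two auxiliary digraphs of dominations extracted from that encoding.

In this paper we give a simpler proof of their theorem, with the stronger bound of $O(n^2)$ time and the same space. All four cycle lengths are handled by one test, no $4$-cycles are listed, and the arboricity plays no part. We assign to each vertex a \emph{parent}, and color each edge with the parents of its ends. Any obstruction to membership in the class can be pushed from vertices to their parents until it becomes a monochromatic cycle. Thus, recognition reduces to checking that every color class has girth at least $7$.

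Several ingredients come from earlier work. As in~\cite{ES}, we start from the characterization in~\cite{GS08}, which is the only result that we use without proof. Our Lemma~\ref{lem:obstruction} restates \cite[Theorem~3.1]{ES}, with essentially the same proof. The parent is a variant of the function $\sigma$ of \cite[Section~5]{ES}, and Theorem~\ref{thm:color} is inspired by \cite[Lemma~5.1]{ES}, where an extremal choice makes $\sigma$ agree on three alternate vertices of an induced $6$-cycle. The girth test is the truncated search of Itai and Rodeh~\cite{IR}. What we add is the coloring characterization, which holds for arbitrary graphs, and a direct way to compute the parents.

The paper has the following organization. Section~\ref{sec:preliminaries} fixes the terminology. Section~\ref{sec:characterization} proves the characterization, and Section~\ref{sec:recognition} turns it into an algorithm. Section~\ref{sec:remarks} closes with some remarks and an open problem.

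\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $G$ is a simple graph with $n$ vertices and $m$ edges, given by adjacency lists. Space is measured in words of $O(\log n)$ bits. Write $N(v)$ for the set of neighbors of $v$. Say that $w$ \emph{dominates} $v$ when $N(v)\subseteq N(w)$; this relation is reflexive and transitive. Two vertices are \emph{comparable} if one dominates the other, and \emph{incomparable} otherwise. Adjacent vertices are always incomparable.

We identify the vertices with $1,\ldots,n$ in nondecreasing order of degree, breaking ties arbitrarily. A set cannot properly contain another one of at least its size, so
\begin{equation}\label{eq:order}
  \text{if $u\le v$ and $u,v$ are comparable, then $v$ dominates $u$.}
\end{equation}
By convention, $\min\emptyset=\infty$.

A cycle $v_1,\ldots,v_k$ has distinct vertices, its indices are read modulo $k\ge 3$, and it may have chords. Call it \emph{short} if $k\le 6$. The chordless cycle of length $k$ is denoted by $C_k$.

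A \emph{biclique} is a set of vertices that induces a complete bipartite graph with both sides nonempty. (Allowing an empty side leads to different classes; see~\cite{DGS}.) A graph is \emph{biclique-Helly} if its inclusion-maximal bicliques have the Helly property, and \emph{hereditary biclique-Helly} if this holds for each of its induced subgraphs.

A \emph{ladder} is any of the three graphs on eight vertices that consist of a cycle $v_1,v_2,v_3,v_4$, the edges $v_iw_i$ for $1\le i\le 4$, and none, one, or both of the edges $w_1w_2$ and $w_3w_4$.

\begin{theorem}[Groshaus and Szwarcfiter~\cite{GS08}]\label{thm:GS}
  The hereditary biclique-Helly graphs are exactly the graphs with no induced triangle, $C_5$, $C_6$, or ladder.
\end{theorem}

\section{Characterization of hereditary biclique-Helly graphs}
\label{sec:characterization}

In this section we first merge the six forbidden graphs into a single notion, and then express this notion in terms of an edge coloring.

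Say that a short cycle $v_1,\ldots,v_k$ is an \emph{obstruction} when $v_{i-1}$ and $v_{i+1}$ are incomparable in $G$ for every $i$. Every triangle is an obstruction, and so is every induced $C_5$ or $C_6$. A chord of an obstruction either cuts off a triangle, or it joins opposite vertices of a $6$-cycle and cuts off an obstruction of length $4$. Hence, \emph{a shortest obstruction has no chords}.

\begin{lemma}[cf.~\cite{ES}]\label{lem:obstruction}
  A graph is hereditary biclique-Helly if and only if it has no obstruction.
\end{lemma}

\begin{proof}
  If $G$ contains an induced ladder, then its cycle $v_1,\ldots,v_4$ is an obstruction, since $w_i\in N(v_i)\setminus N(v_{i+2})$ for every $i$. So, by Theorem~\ref{thm:GS}, a graph with no obstruction is hereditary biclique-Helly.

  For the converse, suppose that $G$ has an obstruction but no induced triangle, $C_5$, or $C_6$. By Theorem~\ref{thm:GS}, it suffices to find an induced ladder. A shortest obstruction is a chordless cycle $v_1,\ldots,v_4$. Choose $w_i\in N(v_i)\setminus N(v_{i+2})$ for each $i$. As there are no triangles, $v_i$ is the only neighbor of $w_i$ on the cycle, so the eight vertices are distinct. An edge $w_iw_{i+2}$ would give the induced cycle $w_i,v_i,v_{i+1},v_{i+2},w_{i+2}$ of length $5$. Two edges $w_{i-1}w_i$ and $w_iw_{i+1}$ would give the induced cycle $w_{i-1},w_i,w_{i+1},v_{i+1},v_{i+2},v_{i-1}$ of length $6$. Therefore, the eight vertices induce a ladder.
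\end{proof}

Define the \emph{parent} of a vertex $v$ as
\[
  p(v)=\min\{w>v \mid w \text{ dominates } v\},
\]
which is either a vertex or $\infty$. We need two properties of the parents.

\begin{lemma}\label{lem:parent}
  Let $u$ and $v$ be distinct vertices of a graph.
  \begin{enumerate}[$(i)$]
    \item If $p(u)=p(v)$, then $u$ and $v$ are incomparable.
    \item If $p(u)<p(v)$ and $u$ is incomparable with $v$, then $p(u)$ is a vertex incomparable with $v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  $(i)$. If $u$ and $v$ are comparable, say with $u<v$, then $p(u)\le v<p(v)$ by~\eqref{eq:order}.

  $(ii)$. Since $p(u)<p(v)\le\infty$, the parent $w=p(u)$ is a vertex. Vertex $v$ does not dominate $w$, as it does not dominate $u$. So, if $v$ and $w$ were comparable, then $w$ would dominate $v$, and $w>v$ by~\eqref{eq:order}. This would give $p(v)\le w=p(u)$, a contradiction.
\end{proof}

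The \emph{color} of an edge $uv$ is the set $\{p(u),p(v)\}$. Observe that a cycle $v_1,\ldots,v_k$ is monochromatic precisely when $p(v_{i-1})=p(v_{i+1})$ for every $i$.

\begin{theorem}\label{thm:color}
  A graph is hereditary biclique-Helly if and only if it has no short monochromatic cycle. Furthermore, every short monochromatic cycle is an obstruction.
\end{theorem}

\begin{proof}
  The last statement follows from Lemma~\ref{lem:parent}~$(i)$. By Lemma~\ref{lem:obstruction}, it remains to prove that if $G$ has an obstruction, then it has a monochromatic one.

  Among the shortest obstructions, choose $C=v_1,\ldots,v_k$ with $v_1+\cdots+v_k$ maximum. Suppose that $C$ is not monochromatic. After rotating or reflecting $C$, we may assume that $p(v_1)<p(v_3)$. By Lemma~\ref{lem:parent}~$(ii)$, $w=p(v_1)$ is a vertex incomparable with $v_3$. Since $w$ dominates $v_1$, it is adjacent to $v_2$ and $v_k$. It does not lie on $C$, because $C$ has no chords and $w$ is a neighbor of $v_2$ other than $v_1$ and $v_3$.

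  Thus, $w,v_2,\ldots,v_k$ is a cycle with a larger sum than $C$, so it is not an obstruction. The only pair that can be responsible is $w,v_{k-1}$; hence these two vertices are comparable. As $w$ is incomparable with both $v_2$ and $v_3$, we obtain that $k\in\{5,6\}$. Now, $v_{k-1}$ does not dominate $w$, since it does not dominate $v_1$. Therefore $w$ dominates $v_{k-1}$, and so $w$ is adjacent to $v_{k-2}$. If $k=5$, then $w,v_2,v_3$ is a triangle. If $k=6$, then $w,v_2,v_3,v_4$ is a cycle in which both pairs of opposite vertices are incomparable. Either way, we have an obstruction shorter than $C$, a contradiction.
\end{proof}

\section{Quadratic recognition of hereditary biclique-Helly graphs}
\label{sec:recognition}

In this section we implement the test given by Theorem~\ref{thm:color}. The procedure is displayed as Algorithm~\ref{alg:main}, and it is correct by that theorem and Lemma~\ref{lem:obstruction}. In Step~\ref{step:sort}, deleting the isolated vertices changes no cycle and no other neighborhood, so the obstructions are unaffected. This step takes $O(n+m)$ time and space with bucket sort. Each of the other two steps is the subject of one subsection.

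\begin{algorithm}
  \caption{Quadratic time recognition.}\label{alg:main}
  \Input{a graph $G$.}
  \Output{an obstruction of $G$, or a message that $G$ is hereditary biclique-Helly.}
  \begin{enumerate}[\bf 1.]
    \item Delete the isolated vertices, and number the others by nondecreasing degree.\label{step:sort}
    \item Compute $p(v)$ for every vertex $v$. If an obstruction is found on the way, output it and halt.\label{step:parents}
    \item If there is a short monochromatic cycle, output it. Otherwise, output ``$G$ is hereditary biclique-Helly''.\label{step:cycles}
  \end{enumerate}
\end{algorithm}

\subsection{An $O(n^2)$ time implementation of Step~\ref{step:parents}}

The parent of $v$ is adjacent to every neighbor of $v$. So, we try the first candidate adjacent to the least neighbor $x$ of $v$. If it fails, then it misses some neighbor $y$ of $v$, and we try the first candidate adjacent to both $x$ and $y$. The point is that a second failure exhibits an obstruction. (The underlying fact, also exploited in~\cite{ES}, is that the common neighbors of two incomparable vertices must be pairwise comparable.)

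\begin{algorithm}
  \caption{Parent of a vertex.}\label{alg:parent}
  \Input{a graph $G$ numbered by nondecreasing degree, and a non-isolated vertex $v$.}
  \Output{either $p(v)$ or an obstruction.}
  \begin{enumerate}[\bf 1.]
    \item Set $x:=\min N(v)$ and $s:=\min\{w\in N(x)\mid w>v\}$.
    \item If $s=\infty$ or $s$ dominates $v$, then output $p(v)=s$ and halt.\label{step:first}
    \item Choose $y\in N(v)\setminus N(s)$, and set $t:=\min\{w\in N(x)\cap N(y)\mid w>v\}$.
    \item If $t=\infty$ or $t$ dominates $v$, then output $p(v)=t$ and halt.\label{step:second}
    \item Output the obstruction $v,x,t,y$.\label{step:fail}
  \end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:two tests}
  Algorithm~\ref{alg:parent} is correct, and it takes $O(n)$ time and $O(n)$ additional space.
\end{lemma}

\begin{proof}
  Every vertex that dominates $v$ is adjacent to $x$ and to $y$, so $v<s\le p(v)$ and $v<t\le p(v)$. Hence, an output given at Step \ref{step:first} or~\ref{step:second} is correct.

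  Suppose that Step~\ref{step:fail} is reached. Since $s\in N(x)\setminus N(y)$, vertex $y$ differs from $x$ and does not dominate it. Also, $x<y$ by the choice of $x$, so $x$ and $y$ are incomparable by~\eqref{eq:order}. In the same way, $v<t$ and $t$ does not dominate $v$, so $v$ and $t$ are incomparable. Both $v$ and $t$ are adjacent to $x$ and $y$, thus $v,x,t,y$ is an obstruction.

  As for the complexity, only the neighborhoods of $v$, $x$, $s$, $y$, and $t$ are inspected. Once they are copied into Boolean arrays of length $n$, every step takes $O(n)$ time.
\end{proof}

Calling Algorithm~\ref{alg:parent} once per vertex, we complete Step~\ref{step:parents} of Algorithm~\ref{alg:main} in $O(n^2)$ time and $O(n)$ additional space.

\subsection{An $O(n^2)$ time implementation of Step~\ref{step:cycles}}

The tool for this step is the following search, whose cost does not depend on the number of edges.

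\begin{lemma}[cf.~\cite{IR}]\label{lem:search}
  Let $r$ be a vertex of a graph $H$ with $h$ vertices, given by adjacency lists. In $O(h)$ time and additional space, one can either find a short cycle of $H$ or conclude that no short cycle of $H$ contains $r$.
\end{lemma}

\begin{proof}
  Run a breadth-first search from $r$, scanning only the lists of the vertices of depth at most $2$. Stop as soon as the list of a vertex $u$ shows an already discovered vertex $z$ other than the predecessor of $u$ in the search tree. Until then, each entry read is either a new vertex or the predecessor of the vertex being scanned, so $O(h)$ entries are read.

  If the search is stopped, then $uz$ is not a tree edge, and it closes with the tree a cycle of length at most $2+3+1=6$. Otherwise, every edge with an end at distance at most $2$ from $r$ is a tree edge. All the edges of a short cycle through $r$ would be of this kind, so no such cycle exists.
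\end{proof}

Partition the vertices into the sets $V_a=\{v\mid p(v)=a\}$, and group the edges by color. Storing $\infty$ as $n+1$, this takes $O(n+m)$ time and space with radix sort. Then process, one at a time, the colors that appear on some edge.

Consider such a color $\{a,b\}$, where possibly $a=b$, named so that $|V_a|\le|V_b|$. Build the graph $H$ with vertex set $V_a\cup V_b$ whose edges are those of this color. Every edge of $H$ has an end in $V_a$, so every cycle of $H$ meets $V_a$. Therefore, by applying Lemma~\ref{lem:search} to each $r\in V_a$, we find a short cycle of this color whenever one exists.

Since $H$ has at most $2|V_b|$ vertices and at most $|V_a||V_b|$ edges, its construction and all its searches take $O(|V_a||V_b|)$ time. (The same arrays serve for all the colors, and only the entries of $V_a\cup V_b$ are reset.) Adding over the colors, we have
\[
  \sum_{\{a,b\}}|V_a||V_b|\le\Bigl(\sum_a|V_a|\Bigr)^2\le n^2 .
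\]
Thus, Step~\ref{step:cycles} of Algorithm~\ref{alg:main} takes $O(n^2)$ time. Only one graph $H$ is stored at a time, so the space is $O(n+m)$.

Putting the three steps together, we obtain the main theorem, which contains the $O(n^2+\alpha m)$ bound of~\cite{ES}.

\begin{theorem}\label{thm:main}
  There is a deterministic algorithm that decides whether a graph is hereditary biclique-Helly in $O(n^2)$ time and $O(n+m)$ space. When the answer is negative, it outputs an obstruction.
\end{theorem}

\section{Concluding remarks and open problems}
\label{sec:remarks}

Algorithm~\ref{alg:main} provides the same certificates as the algorithm in~\cite{ES}. Indeed, by cutting an obstruction along its chords, we obtain in $O(n)$ time a triangle, an induced $C_5$ or $C_6$, or a $4$-cycle with both pairs of opposite vertices incomparable. We have dealt only with the recognition of hereditary biclique-Helly graphs. The $O(\alpha m)$ time recognition of a larger class and the enumeration of maximal bicliques, both given in~\cite{ES}, are separate results that we do not reprove.

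Some form of girth test is unavoidable. Given a graph $H$, attach a new pendant vertex to each of its vertices. This creates no cycles, and it makes the original vertices pairwise incomparable. By Lemma~\ref{lem:obstruction}, the new graph is hereditary biclique-Helly if and only if $H$ has no short cycle. Hence, an $o(n^2)+O(m)$ time recognition algorithm would decide within the same bound whether a graph has girth at least $7$.

In the opposite direction, once the parents are known, recognition is a single girth test on the disjoint union of the color classes. Without its isolated vertices, this union has at most $2m$ vertices and $m$ edges. Can Step~\ref{step:parents} of Algorithm~\ref{alg:main} be carried out in $O(n+m)$ time? If so, the two problems are equivalent under linear time reductions.

\end{document}
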